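\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\UU}{\mathbb U}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fK}{\mathfrak K}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
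\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\title{A Dobrushin--Major--Taqqu Theorem in Hilbert Spaces\\ without Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{X_t\}_{t\in\ZZ}$ be a stationary Gaussian sequence in a Hilbert space whose spectral density has a singularity at the origin, governed by a memory operator. The spectral density operators need not commute. For every centered square-integrable map $G$ into a second Hilbert space, we give an operator normalization under which the partial-sum process of $\{G[X_t]\}$ converges in the space of continuous paths. The limit is the sum of a Hermite-type process and an independent Brownian motion. This removes the diagonalization, summability and exponent-gap hypotheses from the recent theorem of D\"uker, Ruiz-Medina and Zoubouloglou. For their normalization $n^{-D}$ we find necessary and sufficient conditions for convergence. If the spectral singularity is nondegenerate and the memory exponents contain no strictly increasing sequence, our limit is nonzero in every direction in which $G$ is nonzero. An example shows that otherwise no normalization need give a nondegenerate limit. For real-valued $G$ we also describe the limit points when the largest exponent is not attained, and characterize convergence to fractional Brownian motion.
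\end{abstract}

\section{Introduction}

Throughout, $\{X_t\}_{t\in\ZZ}$ is a centered stationary Gaussian sequence in a real separable Hilbert space $\HH_1$, and $G$ is a measurable map from $\HH_1$ to a second such space $\HH_2$, with $\E G[X_0]=0$ and $\E\|G[X_0]\|^2<\infty$. Put
\begin{equation}\label{eq:sums}
S_m(G)=\sum_{t=1}^mG[X_t],\qquad
\widetilde S_n(G)(s)=S_{\lfloor ns\rfloor}(G)+(ns-\lfloor ns\rfloor)\,G[X_{\lfloor ns\rfloor+1}],\quad s\in[0,1].
\end{equation}
We look for operators $T_n$ such that $T_n\widetilde S_n(G)$ converges weakly in $\cC=C([0,1];\HH_2)$ when $\{X_t\}$ has long memory.

If $\{G[X_t]\}$ has short memory, the problem goes back to Breuer and Major \cite{BM}, whose theorem was extended to Hilbert spaces by D\"uker and Zoubouloglou \cite{DZ}. For real-valued sequences, Nourdin and Nualart \cite{NN} proved tightness under a moment of order larger than two. After the work \cite{MPZ}, finite variance was shown to suffice by Milesis and Zheng \cite{MZ} and by Ben Hariz \cite{BH}.

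Under long memory, the scalar theory is due to Dobrushin and Major \cite{DM} and Taqqu \cite{Taq}. Finite-dimensional inputs are studied in \cite{SdN,Arc,Maj}. For a scalar input, Bai and Taqqu \cite{BT} and Ben Hariz \cite{BH} treat short and long memory components together. The closest work to ours is that of D\"uker, Ruiz-Medina and Zoubouloglou \cite{DRZ}, where both spaces may be infinite-dimensional. They fix an orthonormal basis $\{v_i\}$ of $\HH_2$, let $d_i>1/2$ be the supremum of the scaling exponents of the Hermite terms of $\langle G,v_i\rangle$, and set $Dv_i=d_iv_i$. Besides uniform bounds on the spectral densities, their Theorem~3.1 assumes the following.
\begin{enumerate}[label=(H\arabic*),nosep]
\item One basis diagonalizes all spectral density operators. Equivalently, the coordinates of $\{X_t\}$ in this basis are independent processes.
\item Each supremum $d_i$ is attained.
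\item $\sum_i(2d_i-1)^{-1}\E\langle G[X_0],v_i\rangle^2<\infty$.
\end{enumerate}
It gives convergence of the finite-dimensional distributions of $n^{-D}S_{\lfloor ns\rfloor}(G)$. Convergence in $\cC$ is obtained under the further hypothesis
\begin{enumerate}[label=(H\arabic*),nosep,start=4]
\item $\inf_id_i>1/2$.
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, gives convergence in $\cC$ without any of (H1)--(H4), and with no condition on $G$ beyond square integrability. The power $n^d$ is replaced by a function $b_n(d)$ that passes through the long memory, critical and short memory regimes, and $D$ is defined without a choice of basis. Theorem~\ref{thm:power} returns to $n^{-D}$. It shows that tightness of the single sequence $n^{-D}S_n(G)$ in $\HH_2$ already implies convergence in $\cC$, and it replaces (H3) by an exact condition.

One would also like the limit to be nondegenerate for every $G$. We prove this when the spectral singularity is nondegenerate and the spectrum of the memory operator contains no strictly increasing sequence, for instance in finite dimensions. In general it is false for every normalization, even for real-valued $G$ under (H1); see Proposition~\ref{prop:counter}. Theorem~\ref{thm:scalar} describes what happens for real-valued $G$ without (H2).

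The proof has two parts. The first is an $L^2$ maximal inequality whose constant depends neither on the dimensions nor on the chaos order (Proposition~\ref{prop:max}). For a scalar input with summable powers of the correlations, an inequality of this kind is the main result of \cite{MZ}. Its proof splits the time indices into weakly correlated classes, which is impossible here (Remark~\ref{rem:nodecay}). We combine instead the Malliavin--Meyer argument of \cite{NN} with a truncation that changes along a dyadic chain, a device familiar from empirical process theory \cite{Oss}. Truncation with control of the low chaoses also appears in \cite{MZ}. The second part treats finitely many chaoses. There the kernel argument of \cite{DM,DRZ} is carried out in the functional calculus of the memory operator and combined with the fourth moment theorem.

Section~\ref{sec:prelim} collects the facts we use about Wiener chaos, and Section~\ref{sec:results} states the assumptions and results. The limit is built in Section~\ref{sec:limit}. The main proofs are in Section~\ref{sec:proofs} and rely on the two lemmas of Section~\ref{sec:aux}. Section~\ref{sec:apps} treats FARIMA models with non-commuting coefficients and a case of the spherical excursion problem left open in \cite{DRZ}.

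\section{Preliminaries}\label{sec:prelim}

We fix notation and state the known results on which the proofs depend.

\subsection{Random variables on Hilbert spaces}

Let $\gamma_Q$ be the law of $X_0$. We assume, as we may, that its covariance operator $Q$ is injective. The white noise mapping $f\mapsto W_f$ is the linear isometry from $\HH_1$ into $L^2(\gamma_Q)$ determined by $W_{Q^{1/2}f}(x)=\langle x,f\rangle$. It is an isonormal process, and $G$ has a chaos expansion \cite{DZ}
\[
G=\sum_{p\ge1}I_p(g_p),\qquad g_p\in\HH_1^{\odot p}\otimes\HH_2,\qquad \|G\|_2^2=\sum_{p\ge1}p!\,\|g_p\|^2 .
\]
We write $I_p$ for the multiple integral with respect to the isonormal process at hand, and $G_{\ge r}$ for the sum of the terms of order $p\ge r$. Symmetric tensors carry the norm of the full tensor product. For $1\le j<p$, let $\|f\|_{(j)}$ be the norm of a $p$-tensor $f$ viewed as an operator from the first $j$ factors to the last $p-j$. This norm is unchanged by complexification. Complex inner products are linear in the first argument. For $x\in\RR^p$ we set $x_\bullet=x_1+\dots+x_p$, and $\Delta_n(y)=\sum_{t=1}^ne^{ity}$.

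\subsection{Facts on Wiener chaos}

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \emph{Hypercontractivity} \cite[Section~1.4]{Nua}. On Hilbert space-valued chaoses of order at most $p$, the $L^q$ norms with $2\le q<\infty$ are equivalent. By duality, the projection onto these chaoses is bounded from $L^q$ to $L^2$ for $1<q\le2$.

Suppose that a process $\xi$ on $[0,1]$ lies in these chaoses, $\xi(0)=0$, and $\E\|\xi(s)-\xi(s')\|^2\le\eta|s-s'|$. Kolmogorov's criterion with fourth moments then gives a continuous version with $\E\sup_s\|\xi(s)\|^2\le C_p\eta$. A family of such processes in a fixed finite-dimensional space is tight. The increment bound holds, with $9\eta$, for the interpolated sums of a stationary sequence if $\E\|S_m\|^2\le\eta m/n$ for all $m\le n$.

\item \emph{Meyer's inequalities} \cite[Theorems~1.4.2 and 1.5.1, Proposition~1.5.7]{Nua}. Let $\mathsf D$, $\delta$ and $\mathsf N$ be the Malliavin derivative, the divergence and the number operator, and let $1<q<\infty$. Then
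\[
\sum_{k=0}^{l}\|\mathsf D^kF\|_q\le C\|(I+\mathsf N)^{l/2}F\|_q,\qquad
\|\delta^lw\|_q\le C\sum_{k=0}^l\|\mathsf D^kw\|_q ,
\]
where $C$ depends on $l$ and $q$. Moreover, $\phi(\mathsf N)$ is bounded on $L^q$ if, for large $p$, $\phi(p)$ is a convergent power series in $1/p$.

\item \emph{The fourth moment theorem} \cite{NuP,PT}. Consider a sequence of vectors of multiple integrals of fixed orders, with convergent covariance matrices. If each kernel $f_n$ of order $p\ge2$ satisfies $\|f_n\|_{(j)}\to0$ for $1\le j<p$, then the vectors have a Gaussian limit. This follows from the usual contraction criterion, since $\|f\otimes_jf\|\le\|f\|_{(j)}\|f\|$.

\item \emph{A lower moment bound} \cite[Theorem~1.3]{AW}, which extends a theorem of Lata{\l}a. If $\xi=\sum_{p=1}^lI_p(f_p)$ is real-valued and $q\ge2$, then $q\|f_p\|_{(j)}\le C_l\|\xi\|_q$ for $1\le j<p\le l$. The cited statement is finite-dimensional with a dimension-free constant, and it extends by conditioning on finitely many coordinates.
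\end{enumerate}

\section{Assumptions and main results}\label{sec:results}

We first state the hypotheses on $\{X_t\}$, then the theorems, and then compare them with earlier work.

\subsection{Assumptions}

\begin{assumption}\label{ass:main}
There are a real separable Hilbert space $\KK$, a bounded operator $V:\HH_1\to\KK$, a self-adjoint operator $A$ on $\KK$ with $0\le A\le\bar\alpha I$ for some $\bar\alpha\in(0,1)$, and a weakly measurable family $\{L_\omega\}_{0<|\omega|\le\pi}$ of operators on the complexification $\widetilde\KK$, such that:
\begin{enumerate}[label=(\roman*)]
\item for $f,g\in\HH_1$ and $t\in\ZZ$,
\[
\E[W_f(X_t)W_g(X_0)]=\int_{-\pi}^\pi e^{it\omega}\big\langle L_\omega|\omega|^{-A/2}Vf,\ |\omega|^{-A/2}Vg\big\rangle\dd\omega;
\]
\item $L_{-\omega}=\overline{L_\omega}$ and $0\le L_\omega\le MI$ for a constant $M$;
\item $L_\omega$ converges in the weak operator topology, as $\omega\downarrow0$, to an operator $L_+$.
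\end{enumerate}
\end{assumption}

We put $L_-=\overline{L_+}$. No commutation among $A$ and the $L_\omega$ is required, and $A$ may have continuous spectrum or a kernel. The next assumption is used only for lower bounds.

\begin{assumption}\label{ass:nondeg}
There are $c_0>0$ and $\delta_0\in(0,1]$ such that $L_\omega\ge c_0I$ for $0<|\omega|\le\delta_0$.
\end{assumption}

For $\ba\in[0,\bar\alpha]^p$, define
\[
\beta(\ba)=\sum_{a=1}^p(1-\alpha_a),\qquad H(\ba)=\max\{1-\beta(\ba)/2,\ 0\},
\]
with the single exception that $H(\ba)=0$ when $p=1$ and $\alpha_1=0$. On $\KK^{\otimes p}$, let $A_a$ be $A$ acting on the $a$th factor. The tuple $\bA=(A_1,\dots,A_p)$ commutes, so $\bH=H(\bA)$ is defined. A tensor $u$ is \emph{carried} by a set $R$ if $\one_R(\bA)u=u$.

Fix an integer $r\ge2/(1-\bar\alpha)$, so that $\beta\ge2$ and $H=0$ for $p\ge r$. Let $L^2_{\ge r}(\gamma_Q)$ be the sum of the chaoses of order at least $r$, and set
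\[
\UU_0=\KK\oplus\KK^{\odot2}\oplus\dots\oplus\KK^{\odot(r-1)}\oplus L^2_{\ge r}(\gamma_Q),\qquad \UU=\UU_0\otimes\HH_2 .
\]
For $\bu=(u_1,\dots,u_{r-1},F)\in\UU$ with $F=\sum_{p\ge r}I_p(f_p)$, we also write $u_p=V^{\otimes p}f_p$ for $p\ge r$. The map $G$ is represented by
\[
\widehat G=(\hat g_1,\dots,\hat g_{r-1},G_{\ge r})\in\UU,\qquad \hat g_p=V^{\otimes p}g_p .
\]
The operator $\bH$ acts on $\UU_0$, as zero on the last summand. On $\UU$ it therefore commutes with every operator on $\HH_2$.

A self-adjoint operator $D$ on $\HH_2$ with $0\le D\le I$ \emph{dominates} $G$ if $\one_{\{\bH>D\}}\widehat G=0$. There is a canonical choice. The closed subspaces
\[
\mathbb V_d=\{v\in\HH_2:\one_{\{\bH>d\}}\langle\widehat G,v\rangle=0\},\qquad d\in[0,1],
\]
are increasing and right-continuous in $d$, and $\mathbb V_1=\HH_2$. Let $D_G$ be the self-adjoint operator whose spectral projection for $[0,d]$ has range $\mathbb V_d$. It dominates $G$, because $\{h>d\}$ is the union of the sets $\{d\le q<h\}$ over rational $q$.

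\subsection{Main theorems}

For $h\in[0,1]$, set
\begin{equation}\label{eq:bn}
b_n(h)^2=n\sum_{k=1}^nk^{2h-2}\sim
\begin{cases}
n^{2h}/(2h-1),&h>1/2,\\
n\log n,&h=1/2,\\
\zeta(2-2h)\,n,&h<1/2.
\end{cases}
\end{equation}
Then $b_n(h)$ is nondecreasing in $h$, and
\begin{equation}\label{eq:bnprop}
b_n(h)\ge n^h,\qquad b_m(h)^2\le\frac mn\,b_n(h)^2\ \ (m\le n),\qquad b_n(h)^2\le\frac{n^{2h}}{2h-1}\ \ (h>\tfrac12).
\end{equation}
For $h\le d$, let $\psi(h,d)=\lim_nb_n(h)/b_n(d)$. This equals $\one_{\{h=d\}}$ if $d\ge1/2$, and $(\zeta(2-2h)/\zeta(2-2d))^{1/2}$ if $d<1/2$. Put $\psi(h,d)=0$ for $h>d$. The limits below are values of one bounded linear map $\cZ:\UU\to L^2(\Omega;\cC)$, defined in \eqref{eq:Z}.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass:main}, and let $G\in L^2(\gamma_Q;\HH_2)$ be centered.
\begin{enumerate}[label=(\roman*)]
\item For every $D$ that dominates $G$, in particular for $D=D_G$,
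\[
b_n(D)^{-1}\widetilde S_n(G)\xrightarrow{d}\cZ\big(\psi(\bH,D)\widehat G\big)\qquad\text{in }\cC .
\]
\item Suppose also Assumption~\ref{ass:nondeg}, and that the spectrum of $A$ contains no strictly increasing sequence. If $D=D_G$, then the limit $Y$ in (i) satisfies $\Var\langle Y(1),v\rangle>0$ for every $v\in\HH_2$ with $\langle G,v\rangle\neq0$.
\end{enumerate}
\end{theorem}

We turn to the normalization of \cite{DRZ}. Let $\mu$ be the joint spectral measure of $(\bH,D)$ at the vector $(0,\hat g_2,\dots,\hat g_{r-1},0)\in\UU$. It is a finite measure in the variables $(h,d)$.

\begin{theorem}\label{thm:power}
Suppose Assumption~\ref{ass:main}. Let $D\ge\frac12I$ dominate $G$, and suppose that $\frac12$ is not an eigenvalue of $D$. Put $E_\eps=\one_{\{D<1/2+\eps\}}$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the sequence $n^{-D}S_n(G)$ is tight in $\HH_2$;
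\item $\lim_{\eps\downarrow0}\sup_n\E\|E_\eps n^{-D}S_n(G)\|^2=0$;
\item $n^{-D}\widetilde S_n(G)$ converges weakly in $\cC$.
\end{enumerate}
The limit is then the process $Z(\one_{\{\bH=D\}}\widehat G)$ of \eqref{eq:Zpower}. These statements hold if
\begin{equation}\label{eq:exact}
\int_{\{h=d\}}\frac{\dd\mu}{2d-1}<\infty\qquad\text{and}\qquad\lim_{n\to\infty}\int_{\{h<d\}}\frac{b_n(h)^2}{n^{2d}}\dd\mu=0 .
\end{equation}
Under Assumption~\ref{ass:nondeg}, they are equivalent to \eqref{eq:exact}.
\end{theorem}

The condition on the spectrum in Theorem~\ref{thm:main}(ii) cannot be omitted, whatever normalization is used.

\begin{proposition}\label{prop:counter}
There are a sequence $\{X_t\}$ with independent coordinates, satisfying Assumptions~\ref{ass:main} and~\ref{ass:nondeg} with $L_\omega$ constant, and a real-valued polynomial $G\in L^2(\gamma_Q)$ of degree two, such that no sequence $a_nS_n(G)+a_n'$ with $a_n,a_n'\in\RR$ has a nonconstant weak limit.
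\end{proposition}

For real-valued $G$, the operator $D_G$ is a number, the supremum of the exponents present in $G$. The next theorem does not require it to be attained.

\begin{theorem}\label{thm:scalar}
Suppose Assumptions~\ref{ass:main} and~\ref{ass:nondeg}, and that $\|L_\omega-L_+\|\to0$ as $\omega\downarrow0$. Let $G\ne0$ be real-valued, $\sigma_n^2=\Var S_n(G)$ and $d=\max\{D_G,1/2\}$.
\begin{enumerate}[label=(\roman*)]
\item The sequence $\widetilde S_n(G)/\sigma_n$ is tight in $C[0,1]$. All its limit points have the covariance of standard fractional Brownian motion $B^d$ with Hurst index $d$. If $d>1/2$, its Prokhorov distance to $\cZ(\sigma_n^{-1}b_n(\bH)\widehat G)$ tends to zero.
\item It converges weakly to $B^d$ if and only if
\begin{equation}\label{eq:crit}
\big\|n^{1-\beta(\bA)/2}\hat g_p\big\|_{(j)}=o(\sigma_n)\qquad\text{for all }1\le j<p<r .
\end{equation}
This is always the case if $d=1/2$.
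\end{enumerate}
\end{theorem}

\subsection{Discussion on the assumptions}

\begin{remark}\label{rem:compare}
Assumption~3.1 of \cite{DRZ} is the diagonal case of Assumption~\ref{ass:main}. Indeed, discard the coordinates on which $G$ does not depend, and take $\KK=\HH_1$, $V=I$, $A=\operatorname{diag}(\alpha_k)$ and $L_\omega=\operatorname{diag}(\kappa_kL_k(|\omega|))$, in their notation. Their operator $D$ dominates $G$. By \eqref{eq:bnprop} and dominated convergence, (H3) implies \eqref{eq:exact}. Hence Theorem~\ref{thm:power} contains \cite[Theorem~3.1]{DRZ}, with the same limit, and gives convergence in $\cC$ without (H4).

Condition (H3) is not necessary, since \eqref{eq:exact} does not restrict the first chaos or the chaoses of order at least $r$. Nor can it simply be deleted for $n^{-D}$. If $\langle G,v_i\rangle$ is a multiple of the second Hermite polynomial of the $i$th standardized coordinate and $\alpha_i\downarrow1/2$, then \eqref{eq:exact} is exactly (H3).
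\end{remark}

\begin{remark}\label{rem:nodecay}
The correlation operators need not tend to zero in norm. For example, take independent coordinates with standardized spectral densities $(1+\cos k\omega)/2\pi$, $k\ge1$. Assumption~\ref{ass:main} holds with $A=0$, yet for all $t\neq t'$ some coordinate has correlation $1/2$ between the times $t$ and $t'$. The correlation conditions of \cite{MZ} and the operator norm condition of \cite{DZ} thus have no counterpart here.
\end{remark}

\begin{remark}
As in \cite{DRZ}, we keep the bound $\bar\alpha<1$, and we do not treat spectral densities with a general slowly varying factor.
\end{remark}

\section{Construction of the limit}\label{sec:limit}

From now on Assumption~\ref{ass:main} is in force. Constants may depend on $\bar\alpha$, $r$, $M$, $\|V\|$, $c_0$ and $\delta_0$. We use Lemmas~\ref{lem:var} and~\ref{lem:cov}, whose proofs need only the notation of Section~\ref{subsec:kernels}.

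\subsection{Spectral kernels}\label{subsec:kernels}

Let $\fK$ be the real Hilbert space of all $f\in L^2(\RR;\widetilde\KK)$ with $f(-x)=\overline{f(x)}$, and fix an isonormal process on it. Define $U_t:\KK\to\fK$ by
\[
(U_te)(\omega)=e^{it\omega}L_\omega^{1/2}|\omega|^{-A/2}e\,\one_{\{|\omega|\le\pi\}} .
\]
By Assumption~\ref{ass:main}(i), $J_t=U_tV$ is an isometry; in particular $V$ is injective. We may realize $\{X_t\}$ so that $W_f(X_t)=I_1(J_tf)$. For $\bu\in\UU$, put
\[
S_m(\bu)=\sum_{t=1}^m\sum_{p\ge1}I_p(U_t^{\otimes p}u_p),
\]
and let $\widetilde S_n(\bu)$ be the interpolation as in \eqref{eq:sums}. The summands are stationary in $t$, and $S_m(\widehat G)=S_m(G)$.

For $s\in[0,1]$ and $x\in\RR^p$, define
\[
K_s(x;\ba)=\int_0^se^{ivx_\bullet}\dd v\prod_{a=1}^p|x_a|^{-\alpha_a/2},\qquad
K_{n,s}(x;\ba)=\frac{\Delta_{\lfloor ns\rfloor}(x_\bullet/n)}{n}\prod_{a=1}^p|x_a|^{-\alpha_a/2}\one_{\{|x_a|\le\pi n\}} .
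\]
On $\fK$, let $\Lambda_n$ be multiplication by $L_{x/n}^{1/2}\one_{\{|x|\le\pi n\}}$, let $\Lambda$ be multiplication by $L_{\sgn x}^{1/2}$, and let $(\theta_nf)(x)=n^{-1/2}f(x/n)$. The operator $\theta_n$ is orthogonal, and $\Lambda_n^2\to\Lambda^2$ weakly by dominated convergence. A change of variables gives
\begin{equation}\label{eq:scaling}
\theta_n^{\otimes p}\sum_{t\le ns}U_t^{\otimes p}u=\Lambda_n^{\otimes p}K_{n,s}(\cdot;\bA)\,n^{1-\beta(\bA)/2}u,\qquad u\in\KK^{\otimes p}.
\end{equation}
The next lemma is the classical kernel convergence of \cite{DM}. We follow the proof of \cite[Proposition~5.2]{DRZ} and let the exponents vary.

\begin{lemma}\label{lem:kernel}
Let $\ba_n\to\ba$ in $[0,\bar\alpha]^p$, with $\beta(\ba)<1$. Then $K_{n,s}(\cdot;\ba_n)$ and $K_s(\cdot;\ba_n)$ converge to $K_s(\cdot;\ba)$ in $L^2(\RR^p)$. Moreover, $K_{n,s}(\cdot;0)\to K_s(\cdot;0)$ in $L^2(\RR)$ when $p=1$.
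\end{lemma}

\begin{proof}
Convergence almost everywhere is clear. Note that every $\alpha_a$ is positive. For small $\eps>0$ and large $n$, the product $\prod_a|x_a|^{-\alpha_{n,a}}$ is at most the sum $\Psi(x)$ of the $2^p$ products $\prod_a|x_a|^{-\alpha_a\pm\eps}$. We have $|\cdot|^{b-1}*|\cdot|^{b'-1}=c\,|\cdot|^{b+b'-1}$ with $c<\infty$ if $b,b'>0$ and $b+b'<1$. Hence the image of $\Psi(x)\dd x$ under $x\mapsto x_\bullet$ has a density that is a finite combination of powers $|y|^{b-1}$ with $0<b<1$. Thus $\min\{1,\pi^2x_\bullet^{-2}\}\Psi(x)$ is integrable. This function dominates $|K_s(x;\ba_n)|^2$ everywhere, and $|K_{n,s}(x;\ba_n)|^2$ on $\{|x_\bullet|\le\pi n\}$. Off this set, the integral of $|K_{n,s}|^2$ is at most
\[
o(1)\int_{|y|\le p\pi n}n^{-2}|\Delta_{\lfloor ns\rfloor}(y/n)|^2\dd y\le 2\pi p\cdot o(1).
\]
For the last assertion, use the dominating function $\min\{1,\pi^2x^{-2}\}$.
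\end{proof}

\subsection{Definition of the limit}

Let $P$ be the identity on $\KK$ and the projection $\one_{\{\beta<1\}}(\bA)$ on $\KK^{\otimes p}$ for $p\ge2$. Put $P^\perp=I-P$. For $p=1$ or $\beta(\ba)<1$, set $\nu_n(\ba)=n^{1-\beta(\ba)/2}/b_n(H(\ba))$ and $\nu=\lim_n\nu_n>0$. Thus $\nu=\sqrt{2H-1}$, except that $\nu=\zeta(2)^{-1/2}$ for $p=1$, $\alpha_1=0$. By \eqref{eq:wn} and \eqref{eq:bnprop}, and then by Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:kernelbound}
\|\nu_n(\ba)K_{n,s}(\cdot;\ba)\|_{L^2}^2\le C_ps,\qquad \|\nu(\ba)K_s(\cdot;\ba)\|_{L^2}^2\le C_ps .
\end{equation}

Lemma~\ref{lem:cov} provides nonnegative forms $\mathcal Q_p$, $p\ge2$, which are limits of covariances. By Lemma~\ref{lem:var}(ii) and (iii), the form $\mathcal Q(\bu,\bu')=\sum_{p\ge2}p!\,\mathcal Q_p(P^\perp u_p,P^\perp u_p')$ is bounded on $\UU_0$. Let $\mathcal B$ be a cylindrical Brownian motion on $\UU_0$, independent of the isonormal process, with
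\[
\E[\mathcal B_s(\bu)\mathcal B_{s'}(\bu')]=\min\{s,s'\}\,\mathcal Q(\bu,\bu').
\]
For $\bu\in\UU$, put $\mathcal B_s(\bu)=\sum_i\mathcal B_s(\langle\bu,v_i\rangle)v_i$, where $\{v_i\}$ is any orthonormal basis of $\HH_2$. We define
\begin{equation}\label{eq:Z}
\cZ(\bu)(s)=\sum_{p<r}I_p\big(\Lambda^{\otimes p}K_s(\cdot;\bA)\,\nu(\bA)Pu_p\big)+\mathcal B_s(\bu).
\end{equation}
Since $K_s-K_{s'}=e^{is'x_\bullet}K_{s-s'}$, the process has stationary increments. By \eqref{eq:kernelbound}, (F1) and Doob's inequality, it has a continuous version, and $\E\sup_s\|\cZ(\bu)(s)\|^2\le C\|\bu\|^2$.

If $\bz\in\UU$ is carried by $\{H\ge1/2+\eps\}$ for some $\eps>0$, we write
\begin{equation}\label{eq:Zpower}
Z(\bz)(s)=\cZ\big((2\bH-1)^{-1/2}\bz\big)(s)=\sum_{p<r}I_p\big(\Lambda^{\otimes p}K_s(\cdot;\bA)z_p\big).
\end{equation}
In Theorem~\ref{thm:power}, $Z(\one_{\{\bH=D\}}\widehat G)$ is the limit in $L^2(\Omega;\cC)$ of $Z((I-E_\eps)\one_{\{\bH=D\}}\widehat G)$ as $\eps\downarrow0$. Its existence is part of the proof.

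\section{Proofs of the limit results}\label{sec:proofs}

We prove the maximal inequality and a limit theorem for triangular arrays. The results of Section~\ref{sec:results} are then derived from these.

\subsection{The maximal inequality}

\begin{proposition}\label{prop:max}
For all $\bu\in\UU$ and $n\ge1$, $\ \E\max_{m\le n}\|S_m(\bu)\|^2\le C\|b_n(\bH)\bu\|^2$.
\end{proposition}

\begin{proof}
For the orders $p<r$, combine Lemma~\ref{lem:var}(iii), \eqref{eq:bnprop} and (F1). It remains to prove that
\begin{equation}\label{eq:maxhigh}
\E\max_{m\le n}\|S_m(G)\|^2\le Cn\|G\|_2^2\qquad\text{if }G=G_{\ge r}.
\end{equation}
Summing over a basis of $\HH_2$, we may take $G$ real-valued. Let $\Pi$ be the projection onto $L^2_{\ge r}(\gamma_Q)$ and $\Pi'=I-\Pi$. Below, $F$ is a real function that need not be centered.

\medskip\noindent\textit{Second moments:}
Put $1/q=(1+\bar\alpha)/2$, so that $1<q<2$ and $b_m(H)\le Cm^{1/q}$. By (F1), Lemma~\ref{lem:var}(iii) and H\"older's inequality,
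\[
\|S_m(\Pi'F-\E F)\|_4\le Cm^{1/q}\|F\|_q\le C(m\|F\|_1)^{\bar\alpha}(\sqrt m\|F\|_2)^{1-\bar\alpha}.
\]
Therefore
\begin{equation}\label{eq:low}
\|S_m(\Pi'F)\|_4\le C\big(m\|F\|_1+\sqrt m\|F\|_2\big).
\end{equation}
Lemma~\ref{lem:var}(ii) gives $\|S_m(\Pi F)\|_2\le C\sqrt m\|F\|_2$, and so
\begin{equation}\label{eq:second}
\|S_m(F)\|_2\le C\big(m\|F\|_1+\sqrt m\|F\|_2\big).
\end{equation}

\noindent\textit{Fourth moments:}
Let $F\in L^4(\gamma_Q)$. Put $w=\mathsf D^r\phi(\mathsf N)F$, where $\phi(p)=\one_{\{p\ge r\}}(p-r)!/p!$. Then $\Pi F=\delta^rw$. For large $p$, $(1+p)^r\phi(p)$ is a convergent power series in $1/p$. Hence (F2) gives $\|\mathsf D^kw\|_2\le C\|F\|_2$ and $\|\mathsf D^kw\|_4\le C\|F\|_4$ for $0\le k\le r$. Since $J_t$ is an isometry, one checks on each chaos that
\[
(\Pi F)[X_t]=\delta^r\big(J_t^{\otimes r}w[X_t]\big),\qquad
\mathsf D^k\big(J_t^{\otimes r}w[X_t]\big)=J_t^{\otimes(r+k)}(\mathsf D^kw)[X_t].
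\]
Set $\Phi_k=\|\mathsf D^kw\|^2$, a function on $\HH_1$. We apply (F2), then Lemma~\ref{lem:var}(ii) pointwise on $\Omega$, and then \eqref{eq:second} to $\Phi_k$. This gives
\begin{equation}\label{eq:fourth}
\begin{aligned}
\|S_m(\Pi F)\|_4&\le C\sum_{k=0}^r\Big\|\sum_{t\le m}J_t^{\otimes(r+k)}(\mathsf D^kw)[X_t]\Big\|_4
\le C\sum_{k=0}^r\|S_m(\Phi_k)\|_2^{1/2}\\
&\le C\big(\sqrt m\|F\|_2+m^{1/4}\|F\|_4\big).
\end{aligned}
\end{equation}

\noindent\textit{Chaining:}
We may assume that $\|G\|_2=1$ and $n=2^N$. Put
\[
G_j'=G\one_{\{|G|\le2^{j/2}\}},\qquad G_j''=G-G_j',\qquad F_j=|G|\one_{\{2^{(j-1)/2}<|G|\le2^{j/2}\}} .
\]
These functions have $L^2$ norm at most one. The $L^1$ norms of $G_j''$ and $F_j$ are at most $2^{(1-j)/2}$, and the $L^4$ norms of $G_j'$ and $F_j$ are at most $2^{j/4}$. As $\Pi'G=0$, we have $G_j'=\Pi G_j'-\Pi'G_j''$. Thus \eqref{eq:low}--\eqref{eq:fourth} give
\begin{equation}\label{eq:blocks}
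\|S_{2^j}(G_j')\|_4+\|S_{2^j}(F_j)\|_4\le C2^{j/2},\qquad \|S_n(|G_N''|)\|_2\le C\sqrt n .
\end{equation}
Let $\mathcal I_j$ be the partition of $\{1,\dots,n\}$ into $2^{N-j}$ consecutive blocks of length $2^j$, and let $S_B$ denote the sum over a set $B$. By the binary expansion of $m\le n$, the set $\{1,\dots,m\}$ is a disjoint union of sets $B_N,\dots,B_0$, where $B_j$ is empty or belongs to $\mathcal I_j$. For each $k\le N$, the union of the $B_j$ with $j<k$ lies in one block of $\mathcal I_k$. On $B_j$ we write $G=G_j'+G_j''$ and use $|G_j''|=\sum_{k=j+1}^NF_k+|G_N''|$. It follows that
\[
\max_{m\le n}|S_m(G)|\le\sum_{j=0}^N\max_{B\in\mathcal I_j}|S_B(G_j')|+\sum_{k=1}^N\max_{B\in\mathcal I_k}S_B(F_k)+S_n(|G_N''|).
\]
By stationarity and \eqref{eq:blocks}, each maximum over $\mathcal I_j$ has $L^4$ norm at most $C2^{(N-j)/4}2^{j/2}$. These bounds sum to at most $C2^{N/2}$, which proves \eqref{eq:maxhigh}.
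\end{proof}

\subsection{Convergence of triangular arrays}

\begin{proposition}\label{prop:array}
If $\bu_n\in\UU$ and $b_n(\bH)\bu_n\to\bu$ in $\UU$, then $\widetilde S_n(\bu_n)\xrightarrow{d}\cZ(\bu)$ in $\cC$, and $\E\|S_n(\bu_n)\|^2\to\E\|\cZ(\bu)(1)\|^2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:max}, we may take $\bu_n=b_n(\bH)^{-1}\bu$. The linear maps $\bu\mapsto\widetilde S_n(b_n(\bH)^{-1}\bu)$ and $\cZ$ are uniformly bounded from $\UU$ to $L^2(\Omega;\cC)$. By \cite[Theorem~3.2]{Bil}, it suffices to consider a dense set of $\bu$. We therefore assume that only finitely many $u_p$ are nonzero and that $\HH_2$ is finite-dimensional. Tightness and uniform integrability then follow from Lemma~\ref{lem:var}(iii), \eqref{eq:bnprop} and (F1). It remains to identify the finite-dimensional distributions, for which we may replace $\widetilde S_n(s)$ by $S_{\lfloor ns\rfloor}$.

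Fix finitely many times $s$, and split $u_p=Pu_p+P^\perp u_p$. By \eqref{eq:scaling}, the contribution of $Pu_p$ is
\[
I_p\big((\theta_n^{-1}\Lambda_n)^{\otimes p}f_{n,s}\big),\qquad f_{n,s}=K_{n,s}(\cdot;\bA)\nu_n(\bA)Pu_p .
\]
Put $f_s=K_s(\cdot;\bA)\nu(\bA)Pu_p$. Then $\|f_{n,s}-f_s\|^2$ is the integral of $\|\nu_nK_{n,s}-\nu K_s\|_{L^2}^2$ against the spectral measure of $\bA$ at $Pu_p$. It tends to zero by Lemma~\ref{lem:kernel}, \eqref{eq:kernelbound} and dominated convergence. The operators $\Lambda_n$ and $\Lambda$ have norm at most $\sqrt M$. A second approximation thus lets us replace $f_{n,s}$ and $f_s$ by one finite linear combination of tensors $\phi^{\otimes p}\otimes v$, with $\phi\in\fK$ and $v\in\HH_2$. The contribution of $Pu_p$ is then a fixed polynomial in finitely many variables $\xi_n(\phi)=I_1(\theta_n^{-1}\Lambda_n\phi)$ and their variances. The corresponding term of \eqref{eq:Z} is the same polynomial in the $I_1(\Lambda\phi)$ and their variances.

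Consider the vector formed by these $\xi_n(\phi)$ and by the coordinates of the contributions of the $P^\perp u_p$, $p\ge2$. The covariances of the $\xi_n(\phi)$ converge to those of the $I_1(\Lambda\phi)$, because $\Lambda_n^2\to\Lambda^2$ weakly. The other covariances converge by Lemma~\ref{lem:cov}, and entries of different orders are uncorrelated. By Lemma~\ref{lem:var}(v) and (F3), the vector has a Gaussian limit. In this limit the entries of order one are independent of the others, and the latter add up to the values of $\mathcal B(\bu)$. The continuous mapping theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) Put $\bu_n=b_n(D)^{-1}\widehat G$. The joint spectral measure of $(\bH,D)$ at $\widehat G$ is concentrated on $\{h\le d\}$. There $b_n(h)/b_n(d)$ is at most one and tends to $\psi(h,d)$. Hence $b_n(\bH)\bu_n\to\bu:=\psi(\bH,D)\widehat G$, and Proposition~\ref{prop:array} applies.

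(ii) For $\bu'\in\UU_0$, Proposition~\ref{prop:array} and Lemma~\ref{lem:var}(iv) show that $\Var\cZ(\bu')(1)$ is at least $c\|\nu(A)u_1'\|^2$, and at least $c_p\|u_p'\|^2$ for each $p\ge2$. It is therefore positive if $\bu'\ne0$. So it suffices to show that $\langle\bu,v\rangle\neq0$ whenever $\langle G,v\rangle\ne0$.

Let $\mathcal E$ consist of $0$ and the numbers $\max\{1-\beta(\ba)/2,0\}$, where $p<r$ and all $\alpha_a$ lie in the spectrum of $A$. Every sequence in this spectrum has a nonincreasing subsequence, and hence so does every sequence in $\mathcal E$. Thus the compact set $\mathcal E$ is countable, and each of its nonempty subsets has a largest element. It contains the spectrum of $\bH$. It also contains the spectrum of $D_G$, since $\mathbb V_d$ is locally constant off $\mathcal E$.

We can therefore write $v=\sum_{d\in\mathcal E}v_d$ with $D_Gv_d=dv_d$. Let $d^*$ be the largest $d$ with $v_d\neq0$. If $d^*=0$, then $\langle\bu,v\rangle=\langle\widehat G,v\rangle\neq0$. Let $d^*>0$. Since $v_d\in\mathbb V_d$ and $\psi(d^*,d^*)=1$,
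\[
\one_{\{\bH=d^*\}}\langle\bu,v\rangle=\one_{\{\bH=d^*\}}\langle\widehat G,v_{d^*}\rangle .
\]
If this vanished, then $v_{d^*}$ would lie in $\mathbb V_{d'}$ with $d'=\max(\mathcal E\cap[0,d^*))<d^*$. This is impossible, because $v_{d^*}$ is nonzero and orthogonal to $\mathbb V_{d'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

\begin{proof}
Note that $E_\eps\to0$ strongly as $\eps\downarrow0$. Write $G_{<r}=G-G_{\ge r}$, and let $\eta_\eps$ be the supremum in (b). By \eqref{eq:maxhigh},
\begin{equation}\label{eq:higheps}
\sup_n\E\sup_s\|E_\eps n^{-D}\widetilde S_n(G_{\ge r})(s)\|^2\le C\|E_\eps G\|_2^2\to0,\qquad\eps\downarrow0 .
\end{equation}
Clearly (c) implies (a).

\medskip\noindent\textit{(a) implies (b):}
We have $\E\|n^{-D}S_n(G_{\ge r})\|^2\le C\|n^{1/2-D}G\|_2^2\to0$. Hence $\Xi_n=n^{-D}S_n(G_{<r})$ is tight. Since $E_\eps\to0$ uniformly on compact sets, $E_\eps\Xi_n\to0$ in probability as $\eps\downarrow0$, uniformly in $n$. By (F1) and the Paley--Zygmund inequality, $\|E_\eps\Xi_n\|^2$ is at least half its mean with probability bounded below by a constant depending only on $r$. So $\sup_n\E\|E_\eps\Xi_n\|^2\to0$. Together with \eqref{eq:higheps}, this is (b).

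\medskip\noindent\textit{(b) implies (c):}
For $m\le n$ we have $\|(m/n)^D\|^2\le m/n$. By the orthogonality of the chaoses, $\E\|E_\eps n^{-D}S_m(G_{<r})\|^2\le\eta_\eps m/n$. Thus (F1) and \eqref{eq:higheps} give
\begin{equation}\label{eq:epsrem}
\lim_{\eps\downarrow0}\sup_n\E\sup_s\|E_\eps n^{-D}\widetilde S_n(G)(s)\|^2=0 .
\end{equation}
For fixed $\eps$, \eqref{eq:bn}, \eqref{eq:bnprop} and dominated convergence show that
\[
b_n(\bH)n^{-D}(I-E_\eps)\widehat G\to(2\bH-1)^{-1/2}(I-E_\eps)\one_{\{\bH=D\}}\widehat G .
\]
By Proposition~\ref{prop:array}, $(I-E_\eps)n^{-D}\widetilde S_n(G)$ converges weakly to $Z^\eps=Z((I-E_\eps)\one_{\{\bH=D\}}\widehat G)$. In the same way, $(E_\eps-E_{\eps'})n^{-D}\widetilde S_n(G)$ converges weakly to $Z^{\eps'}-Z^\eps$ for $\eps'<\eps$. By \eqref{eq:epsrem} and Fatou's lemma, $Z^\eps$ is Cauchy in $L^2(\Omega;\cC)$. Now \cite[Theorem~3.2]{Bil} gives (c) with the stated limit.

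\medskip\noindent\textit{The condition \eqref{eq:exact}:}
By Lemma~\ref{lem:var}(iii), the first chaos contributes at most $C\|E_\eps\hat g_1\|^2$ to $\eta_\eps$, because $(1+\alpha)/2\le d$ on the relevant spectrum. The orders $p\ge r$ are covered by \eqref{eq:higheps}. Put $\chi_n=n^{-2d}b_n(h)^2$. By Lemma~\ref{lem:var}(iii) and (iv), (b) follows from
\begin{equation}\label{eq:UI}
\lim_{\eps\downarrow0}\sup_n\int_{\{d<1/2+\eps\}}\chi_n\dd\mu=0,
\end{equation}
and is equivalent to it under Assumption~\ref{ass:nondeg}. Each $\chi_n$ is bounded. Almost everywhere, $\chi_n\le(2d-1)^{-1}$ and $\chi_n\to\chi=\one_{\{h=d\}}(2d-1)^{-1}$. Hence \eqref{eq:UI} holds if and only if $\chi$ is integrable and $\chi_n\to\chi$ in $L^1(\mu)$. As $\chi_n\le\chi$ on $\{h=d\}$, this is \eqref{eq:exact}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

\begin{proof}
Let $h_k\in(1/2,3/4)$ increase strictly to $3/4$. For odd $k$, put $\alpha_k=2h_k-1$ and $Q_k(x)=x$. For even $k$, put $\alpha_k=h_k$ and $Q_k(x)=x^2-1$. Let $\xi_k$ be independent stationary Gaussian sequences of variance one, with spectral densities proportional to $|\omega|^{-\alpha_k}$. Then $X_t=(2^{-k}\xi_k(t))_{k\geq1}\in\ell^2$ satisfies the assumptions.

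Let $Y_{k,n}=\sum_{t\le n}Q_k(\xi_k(t))$ and $y_k(n)=\Var Y_{k,n}\le2n^2$. For fixed $k$, Proposition~\ref{prop:array} shows that $y_k(n)$ is of order $n^{2h_k}$ and that $Y_{k,n}/\sqrt{y_k(n)}$ has a limit law $\lambda_k$. For odd $k$, this law is standard normal. Along even $k$, Lemma~\ref{lem:kernel} shows that $\lambda_k$ tends to the law $\lambda$ of a nonzero element of the second chaos, which is not Gaussian.

We choose $c_k\in(0,2^{-k}]$ and increasing integers $n_k$ inductively. First take $c_k$ so small that $2n_j^2c_k^2\le2^{-k}c_j^2y_j(n_j)$ for all $j<k$. Then take $n_k$ so large that $\sum_{j<k}c_j^2y_j(n_k)\le c_k^2y_k(n_k)/k$, and that the law of $Y_{k,n_k}/\sqrt{y_k(n_k)}$ is within $1/k$ of $\lambda_k$ in the Prokhorov metric. Put $G[X_t]=\sum_kc_kQ_k(\xi_k(t))$. The terms $j\neq k$ contribute at most $(1/k+2^{-k})c_k^2y_k(n_k)$ to $\Var S_{n_k}(G)$. So the standardized sums $S_{n_k}(G)$ converge to the normal law along odd $k$, and to $\lambda$ along even $k$. By the convergence of types theorem, a nonconstant limit of $a_nS_n(G)+a_n'$ would be an affine image of both laws, which is impossible.
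\end{proof}

\subsection{Proof of Theorem~\ref{thm:scalar}}

\begin{proof}
We distinguish the cases $d>1/2$ and $d=1/2$.

\medskip\noindent\textit{Approximation for $d>1/2$:}
Fix $d'\in(1/2,d)$, and put $G^\sharp=\one_{\{\bH\ge d'\}}\widehat G$ and $\bz_n=\sigma_n^{-1}n^{\bH}G^\sharp$. By Lemma~\ref{lem:var}(iv), $\bz_n$ is bounded. It follows that $n^{d''}=o(\sigma_n)$ for every $d''<d$, and hence that $\one_{\{\bH\le d''\}}\bz_n\to0$. By Proposition~\ref{prop:max}, $\widetilde S_n(\widehat G-G^\sharp)/\sigma_n\to0$ in $L^2(\Omega;\cC)$. The sequences $\widetilde S_n(G^\sharp)/\sigma_n$ and $Z(\bz_n)$ are tight, by Lemma~\ref{lem:var}(iii), \eqref{eq:bnprop}, \eqref{eq:kernelbound} and (F1).

By \eqref{eq:scaling}, the process $S_{\lfloor ns\rfloor}(G^\sharp)/\sigma_n$ has the law of $\sum_{p<r}I_p(\Lambda_n^{\otimes p}K_{n,s}(\cdot;\bA)z_{n,p})$. Let $e_n(x)$ be the operator norm of the difference of the multipliers $\Lambda_n^{\otimes p}$ and $\Lambda^{\otimes p}$ at $x\in\RR^p$. These functions are uniformly bounded and tend to zero almost everywhere. We have
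\[
\big\|\Lambda_n^{\otimes p}K_{n,s}z_{n,p}-\Lambda^{\otimes p}K_sz_{n,p}\big\|
\le C\sup_{H(\ba)\ge d'}\big(\|K_{n,s}-K_s\|_{L^2}+\|e_nK_s\|_{L^2}\big)\to0 .
\]
Indeed, by Lemma~\ref{lem:kernel} the convergence $K_{n,s}\to K_s$ is uniform on the compact set $\{H\ge d'\}$, and the corresponding $K_s(\cdot;\ba)$ form a compact subset of $L^2(\RR^p)$. So the Prokhorov distance between $\widetilde S_n(G)/\sigma_n$ and $Z(\bz_n)$ tends to zero, and $\Var Z(\bz_n)(1)\to1$. Also $\sigma_n^{-1}b_n(\bH)\widehat G-(2\bH-1)^{-1/2}\bz_n\to0$, since \eqref{eq:bn} is uniform on $[d',1]$. A change of variables gives $\Var Z(\bz_n)(s)=\Var Z(s^{\bH}\bz_n)(1)$ for $s>0$, and $(s^{\bH}-s^d)\bz_n\to0$. Hence $\Var Z(\bz_n)(s)\to s^{2d}$. With the stationarity of the increments and (F1), this proves (i).

\medskip\noindent\textit{The criterion for $d>1/2$:}
As $n^{d'}=o(\sigma_n)$, condition \eqref{eq:crit} says that $\|z_{n,p}\|_{(j)}\to0$. Put $f_{n,p,s}=\Lambda^{\otimes p}K_s(\cdot;\bA)z_{n,p}$. At a point $x$ with $R^{-1}\le|x_a|\le R$ for all $a$, this kernel is obtained from $z_{n,p}$ by applying a bounded operator to each factor. So its restriction to this set has $\|\cdot\|_{(j)}$ norm at most $C_R\|z_{n,p}\|_{(j)}$. By the compactness noted above, the rest has norm tending to zero as $R\to\infty$, uniformly in $n$. Thus \eqref{eq:crit} implies $\|f_{n,p,s}\|_{(j)}\to0$. By (F3), applied along subsequences, all limit points are Gaussian, and by (i) they equal $B^d$.

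Conversely, suppose that $Z(\bz_n)(1)$ converges to the standard normal law. By (F1) its moments converge, so $\lim_n\|Z(\bz_n)(1)\|_q\le\sqrt q$ for $q\ge2$. By (F4), $\limsup_n\|f_{n,p,1}\|_{(j)}\le C/\sqrt q$ for every $q$, and thus $\|f_{n,p,1}\|_{(j)}\to0$. The operator $\Theta f=\int_0^{1/p}x^{A/2}L_+^{-1/2}f(x)\dd x$ is bounded from $L^2(\RR;\widetilde\KK)$ to $\widetilde\KK$, and
\[
\Theta^{\otimes p}f_{n,p,1}=\Big(\int_{[0,1/p]^p}\int_0^1e^{ivx_\bullet}\dd v\dd x\Big)z_{n,p}.
\]
The constant has positive real part. Hence $\|z_{n,p}\|_{(j)}\to0$.

\medskip\noindent\textit{The case $d=1/2$:}
Now $A\hat g_1=0$, and $\hat g_p$ is carried by $\{\beta\ge1\}$ for $p\ge2$. By Lemma~\ref{lem:var}, $\sigma_n^2\ge cn$ and $\sigma_n$ is comparable to $\|b_n(\bH)\widehat G\|$. The part of $n^{1-\beta(\bA)/2}\hat g_p$ on $\{\beta>1\}$ is $o(\sqrt n)$. Its part on $\{\beta=1\}$ is $O(\sqrt n)$, and if that part is nonzero then $\sigma_n^2\ge cn\log n$. So \eqref{eq:crit} holds, and we have to prove convergence to standard Brownian motion.

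The sequence $\|b_n(\bH)\widehat G\|^2/n$ is nondecreasing. If it is bounded, then $n^{-1/2}b_n(\bH)\widehat G$ converges in $\UU$ by monotone convergence, and Proposition~\ref{prop:array} applies. In the limit \eqref{eq:Z}, the term $p=1$ is a Brownian motion because $Au_1=0$, and the other multiple integrals vanish. The claim follows.

Otherwise $n=o(\sigma_n^2)$. By Proposition~\ref{prop:max}, the orders $p=1$ and $p\ge r$ are negligible. The remaining process is tight by (F1). By Lemma~\ref{lem:var}(v) and (F3), its limit points are centered Gaussian. They have stationary increments and variance one at $s=1$. It remains to show that, for $2\le p<r$, the sums of order $p$ over two disjoint intervals in $\{1,\dots,n\}$ have covariance $o(\sigma_n^2)$.

For $\eps>0$, we have $\|L_\omega-L_{\sgn\omega}\|\le\eps$ near zero. Where some $|\omega_a|$ is bounded away from zero, we can integrate $\omega_a$ first and use $\int_{-\pi}^\pi|\Delta_m|^2=2\pi m$. With \eqref{eq:wn}, this shows that replacing $L_\omega$ by $L_{\sgn\omega}$ changes the covariance by at most $C\eps\sigma_n^2+C_\eps n$. After the replacement, the covariance at lag $t\ne0$ is
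\[
p!\,\big\langle R_t^{\otimes p}|t|^{-\beta(\bA)/2}\hat g_p,\ |t|^{-\beta(\bA)/2}\hat g_p\big\rangle,\qquad
R_t=\int_{-\pi|t|}^{\pi|t|}e^{ix\sgn t}|x|^{-A/2}L_{\sgn x}|x|^{-A/2}\dd x .
\]
On $[1,\infty)$, the $k$th derivative of $x^{-A/2}L_\pm x^{-A/2}$ has norm at most $Cx^{-k}$ for $k=0,1,2$. Two integrations by parts give $\sup_t\|R_t\|<\infty$. So the covariance at lag $t$ is $O(1/|t|)$. Its sum over two disjoint intervals is $O(n)=o(\sigma_n^2)$.
\end{proof}

\section{Additional results and their proofs}\label{sec:aux}

The first lemma compares $\{X_t\}$ with a model of independent coordinates. The diagonal case of the upper variance bound in (iii) is close to \cite[Lemmas~6.1 and 6.2]{DRZ}. Put $\tau_n(b)=\sum_{k\le n}k^{-b}$ and
\[
w_n(\ba)=\int_{[-\pi,\pi]^p}|\Delta_n(\omega_\bullet)|^2\prod_{a=1}^p|\omega_a|^{-\alpha_a}\dd\omega .
\]

\begin{lemma}\label{lem:var}
Let $p,n\ge1$ and $u,u_1,\dots,u_n\in\KK^{\otimes p}$.
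\begin{enumerate}[label=(\roman*)]
\item $\|\sum_{t\le n}U_t^{\otimes p}u_t\|^2\le C_p\sum_{t\le n}\|\tau_n(\beta(\bA))^{1/2}u_t\|^2$.
\item If $p\ge r$ and $f_t\in\HH_1^{\otimes p}$, then $\|\sum_{t\le n}J_t^{\otimes p}f_t\|^2\le C\sum_{t\le n}\|f_t\|^2$, with $C$ independent of $p$.
\item We have
\begin{equation}\label{eq:wn}
w_n(\ba)\le C_pb_n(H(\ba))^2,\qquad \Big\|\sum_{t\le n}U_t^{\otimes p}u\Big\|\le C_p\|b_n(\bH)u\| .
\end{equation}
For $p=1$, the second bound holds with $n^{(I+A)/2}$ in place of $b_n(\bH)$.
\item Under Assumption~\ref{ass:nondeg}, $\|\sum_{t\le n}U_t^{\otimes p}u\|$ is at least $c_p\|b_n(\bH)u\|$ if $p\ge2$, and at least $c\|n^{(I+A)/2}u\|$ if $p=1$.
\item If $u$ is carried by $\{\beta\ge1\}$ and $1\le j<p$, then
\[
\max_{m\le n}\Big\|\sum_{t\le m}U_t^{\otimes p}u\Big\|_{(j)}\le C_p\sqrt n\,\|u\|,\qquad
\lim_{n\to\infty}\max_{m\le n}\Big\|\sum_{t\le m}U_t^{\otimes p}b_n(\bH)^{-1}u\Big\|_{(j)}=0 .
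\]
\end{enumerate}
Parts (iii) and (iv) extend to $\KK^{\otimes p}\otimes\HH_2$ by summing over a basis.
\end{lemma}

\begin{proof}
(i) Put $\rho_t(\alpha)=\int_{-\pi}^\pi e^{it\omega}|\omega|^{-\alpha}\dd\omega$. For $t\ne0$, this equals $2|t|^{\alpha-1}\int_0^{\pi|t|}x^{-\alpha}\cos x\dd x$. Hence $|\rho_t(\alpha)|\le C(1+|t|)^{\alpha-1}$, uniformly in $\alpha\in[0,\bar\alpha]$. Since $L_{\omega_1}\otimes\dots\otimes L_{\omega_p}\le M^pI$,
\[
\Big\|\sum_tU_t^{\otimes p}u_t\Big\|^2\le M^p\int\Big\|\sum_te^{it\omega_\bullet}\prod_a|\omega_a|^{-A_a/2}u_t\Big\|^2\dd\omega
=M^p\sum_{t,t'}\Big\langle\prod_a\rho_{t-t'}(A_a)u_t,u_{t'}\Big\rangle .
\]
Now use $2|\langle Tu,u'\rangle|\le\langle|T|u,u\rangle+\langle|T|u',u'\rangle$ for self-adjoint $T$, and sum over the lag.

(ii) For $p=r$ this follows from (i), as $\tau_n(\beta)\le2$. For $p>r$, write $J_t^{\otimes p}=(J_t^{\otimes r}\otimes I)(I\otimes J_t^{\otimes(p-r)})$. The second factor is an isometry. Tensoring with an identity does not change the norm of the row operator $(J_t^{\otimes r})_{t\le n}$.

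(iii) The bound on $\rho_t$ gives $w_n\le C_pn\tau_n(\beta)$, and $n\tau_n(\beta)\le b_n(H)^2$ for $p\ge2$. For $p=1$, the bound $|\Delta_n(\omega)|\le\min\{n,\pi/|\omega|\}$ gives $w_n(\alpha)\le Cn^{1+\alpha}\le Cb_n(H(\alpha))^2$. Finally, $\|\sum_tU_t^{\otimes p}u\|^2\le M^p\langle w_n(\bA)u,u\rangle$.

(iv) The squared norm is at least $c_0^p\langle w_n^0(\bA)u,u\rangle$, where $w_n^0$ is the integral defining $w_n$, restricted to $[-\delta_0,\delta_0]^p$. Note that $|\Delta_n(y)|\ge n/2$ for $|y|\le1/n$. This settles $p=1$. For $p\ge2$ and $1\le2^l\le n$, consider the disjoint regions
\[
\frac{\delta_0}{2p}2^{-l-1}<\omega_a\le\frac{\delta_0}{2p}2^{-l}\quad(a<p),\qquad|\omega_\bullet|\le\frac{\delta_0}{2n}.
\]
The $l$th region has volume $c2^{-l(p-1)}/n$, and $|\omega_a|\le\delta_02^{-l}$ on it for all $a$. Therefore
\[
w_n^0\ge cn\sum_{2^l\le n}2^{l(1-\beta)}\ge cn\tau_n(\beta)\ge\tfrac c2\,b_n(H)^2 .
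\]

(v) Let $\beta'$ and $\beta''$ be the sums of $1-\alpha_a$ over $a\le j$ and over $a>j$. As an operator, $\sum_tU_t^{\otimes p}u$ equals $\sum_tU_t^{\otimes(p-j)}u\,(U_t^{\otimes j})^*$. This is the product of a row, a diagonal and a column operator. Applying (i) to the row and to the column, we get
\[
\max_{m\le n}\Big\|\sum_{t\le m}U_t^{\otimes p}u\Big\|_{(j)}\le C_p\big\|\big(\tau_n(\beta')\tau_n(\beta'')\big)^{1/2}(\bA)\,u\big\| .
\]
Here $\beta',\beta''\ge1-\bar\alpha$ and $\beta'+\beta''\ge1$. We can decrease them to numbers $b',b''\ge\min\{1-\bar\alpha,1/2\}$ with $b'+b''=1$. Then $\tau_n(\beta')\tau_n(\beta'')\le\tau_n(b')\tau_n(b'')\le n/(b'b'')\le Cn$. This gives the first bound. The product $\tau_n(\beta')\tau_n(\beta'')$ is $o(n)$ at each point with $\beta>1$, while $b_n(H)^2\sim n\log n$ where $\beta=1$. As $b_n(H)^2\ge n$, the second assertion follows by dominated convergence.
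\end{proof}

The second lemma identifies the covariance of the Brownian part.

\begin{lemma}\label{lem:cov}
For $p\ge2$ there is a bounded nonnegative form $\mathcal Q_p$ on $P^\perp\KK^{\otimes p}$ such that, for all $u,u'$ in this space and $s,s'\in[0,1]$,
\[
\Big\langle\sum_{t\le ns}U_t^{\otimes p}b_n(\bH)^{-1}u,\ \sum_{t\le ns'}U_t^{\otimes p}b_n(\bH)^{-1}u'\Big\rangle\to\min\{s,s'\}\,\mathcal Q_p(u,u').
\]
\end{lemma}

\begin{proof}
By \eqref{eq:wn}, it suffices to treat a total set of $u$ and $u'$. We use tensors $e=e_1\otimes\dots\otimes e_p$ of two types.
\begin{itemize}[nosep]
\item[(S)] Each $e_a$ lies in the range of $\one_{[0,\alpha_a]}(A)$, and $\beta(\ba)>1$. We take $u=\zeta(2-2\bH)^{1/2}e$.
\item[(C)] Each $e_a$ satisfies $Ae_a=\alpha_ae_a$, and $\beta(\ba)=1$. We take $u=e$.
\end{itemize}
Type (S) is total in the range of $\one_{\{\beta>1\}}(\bA)$, because $\{\beta>1\}$ is a countable union of boxes $\prod_a[0,\alpha_a]$, on each of which $\zeta(2-2H)$ is bounded above and below. Type (C) is total in the range of $\one_{\{\beta=1\}}(\bA)$. Indeed, if one factor of an elementary tensor lies in the continuous subspace of $A$, then the spectral measure of $\beta(\bA)$ at that tensor is a convolution with a nonatomic measure, and so has no atom. By \eqref{eq:bn} and \eqref{eq:wn}, we may replace $b_n(\bH)^{-1}u$ by $n^{-1/2}e$ for type (S), and by $(n\log n)^{-1/2}e$ for type (C).

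Take two such tensors $e,e'$, with exponents $\ba,\ba'$. Put $\gamma_a=(\alpha_a+\alpha_a')/2$, $m=\lfloor ns\rfloor$ and $m'=\lfloor ns'\rfloor$. The inner product without normalization is
\[
\Gamma_n=\int_{[-\pi,\pi]^p}\Delta_m(\omega_\bullet)\overline{\Delta_{m'}(\omega_\bullet)}\prod_af_a(\omega_a)\dd\omega,\qquad
f_a(\omega)=\big\langle L_\omega|\omega|^{-A/2}e_a,|\omega|^{-A/2}e_a'\big\rangle,
\]
and $|f_a(\omega)|\le C|\omega|^{-\gamma_a}$.

Suppose that at least one tensor has type (S), so that $\beta(\boldsymbol\gamma)>1$. Define $q_a\in(1,\infty)$ by $1-1/q_a=(1-\gamma_a)/\beta(\boldsymbol\gamma)$. Then $f_a\in L^{q_a}$ and $\sum_a(1-1/q_a)=1$. By Young's inequality and the density of trigonometric polynomials, the periodic convolution $f=f_1*\dots*f_p$ is continuous. We have $\int\Delta_m\overline{\Delta_{m'}}=2\pi\min\{m,m'\}$, and $\int(|\Delta_m|^2+|\Delta_{m'}|^2)|f-f(0)|=o(n)$ by Fej\'er's theorem. Hence $\Gamma_n/n\to2\pi f(0)\min\{s,s'\}$. This settles two tensors of type (S), and gives the limit zero for different types.

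Suppose that both have type (C). Then $\beta(\boldsymbol\gamma)=1$ and $0<\gamma_a<1$. Put $f_a^0(\omega)=|\omega|^{-\gamma_a}\langle L_{\sgn\omega}e_a,e_a'\rangle$. For each $\eps>0$, $|f_a-f_a^0|\le\eps|\omega|^{-\gamma_a}+C_\eps$. By \eqref{eq:wn}, replacing the $f_a$ by the $f_a^0$ changes $\Gamma_n$ by at most $C\eps n\log n+C_\eps'n$ for $n\ge2$. As $t\to\pm\infty$,
\[
|t|^{1-\gamma_a}\int_{-\pi}^\pi e^{it\omega}f_a^0(\omega)\dd\omega\to c_a^\pm
=2\Gamma(1-\gamma_a)\operatorname{Re}\big(e^{\pm i\pi(1-\gamma_a)/2}\langle L_+e_a,e_a'\rangle\big).
\]
The product of these Fourier coefficients is therefore $(\prod_ac_a^\pm+o(1))/|t|$. Summing over the pairs of times gives $\Gamma_n/(n\log n)\to(\prod_ac_a^++\prod_ac_a^-)\min\{s,s'\}$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Nonlinear transformations of FARIMA processes with non-commuting coefficients}

Functional FARIMA models with operator-valued memory are studied in \cite{DR}. The application in \cite[Section~7.1]{DRZ} has scalar autoregressive and moving average polynomials and a single memory parameter. We allow all of these to be operators.

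Let $A$ be as in Assumption~\ref{ass:main}. Let $\eta_t(e)$ be a centered stationary Gaussian family, linear in $e\in\KK$, with
\[
\E[\eta_t(e)\eta_0(e')]=\int_{-\pi}^\pi e^{it\omega}\langle\Sigma_\omega e,e'\rangle\dd\omega .
\]
We assume that $\Sigma_\omega$ is continuous in norm and that $cI\le\Sigma_\omega\le CI$. This covers a causal and invertible ARMA filter, with arbitrary operator coefficients, applied to a cylindrical white noise. Write $(1-z)^{-A/2}=\sum_{j\geq0}\pi_jz^j$. For a Hilbert--Schmidt operator $T:\KK\to\HH_1$ with dense range, define $X_t$ by
\begin{equation}\label{eq:farima}
\langle X_t,f\rangle=\sum_{j\ge0}\eta_{t-j}(\pi_jT^*f),\qquad f\in\HH_1 .
\end{equation}

\begin{proposition}
The sequence \eqref{eq:farima} satisfies Assumptions~\ref{ass:main} and~\ref{ass:nondeg}, and $\|L_\omega-L_+\|\to0$. Thus Theorems~\ref{thm:main}--\ref{thm:scalar} apply to it. If $\KK$ is finite-dimensional, or has a basis of eigenvectors of $A$ with nonincreasing eigenvalues, then the conclusion of Theorem~\ref{thm:main}(ii) holds for every $G$.
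\end{proposition}

\begin{proof}
Put $N_\omega=((1-e^{-i\omega})/|\omega|)^{-A/2}$ and $L_\omega=N_\omega^*\Sigma_\omega N_\omega$. The operators $N_\omega$ and $N_\omega^{-1}$ are uniformly bounded, and $N_\omega\to e^{-i\pi A/4}$ in norm as $\omega\downarrow0$. Moreover,
\[
\E[\langle X_t,f\rangle\langle X_0,g\rangle]=\int_{-\pi}^\pi e^{it\omega}\big\langle L_\omega|\omega|^{-A/2}T^*f,|\omega|^{-A/2}T^*g\big\rangle\dd\omega .
\]
Taking $t=0$ and $g=f$ shows that $\|Q^{1/2}f\|$ is comparable to $\|T^*f\|$. So $Q$ is trace class and injective, and $VQ^{1/2}f=T^*f$ defines a bounded operator $V$. In the two special cases, the spectrum of $A$ contains no strictly increasing sequence.
\end{proof}

\subsection{Excursion areas of spherical Gaussian fields}

We take the model of \cite{MRV}, sampled at integer times as in \cite[Section~7.2]{DRZ}. Let
\[
X_t=\sum_{\ell\ge0}\sum_{|m|\le\ell}C_\ell^{1/2}\xi_{\ell m}(t)Y_{\ell m}\in L^2(\mathbb S^2),
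\]
where the $Y_{\ell m}$ are the real spherical harmonics, $C_\ell>0$ and $\sum_\ell(2\ell+1)C_\ell=4\pi$. The $\xi_{\ell m}$ are independent stationary Gaussian sequences of variance one, with spectral densities $\kappa_\ell|\omega|^{\beta_\ell-1}L_\ell(|\omega|)$. We assume that $\beta_\ell<1$ and $\inf_\ell\beta_\ell>0$, that the $\kappa_\ell$ are bounded above and away from zero, and that the $L_\ell$ are uniformly bounded and tend to one at the origin uniformly in $\ell$. Let $G_y[f]$ be the area of $\{f\ge y\}$, centered under $\gamma_Q$, and put $\beta_*=\inf_{\ell\ge1}\beta_\ell$.

Suppose that $y\neq0$ and $2\beta_*<\beta_0$. If the infimum $\beta_*$ is attained, the limit is a weighted sum of Rosenblatt processes \cite[Theorem~7.1]{DRZ}. The other case is left open in \cite[Remark~7.1]{DRZ}, and there the limit is Gaussian.

\begin{proposition}
Let $y\ne0$ and $2\beta_*<\beta_0$, and suppose that $\beta_\ell>\beta_*$ for all $\ell\ge1$. Then $\widetilde S_n(G_y)/\sqrt{\Var S_n(G_y)}$ converges weakly in $C[0,1]$ to standard fractional Brownian motion with Hurst index $1-\beta_*$.
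\end{proposition}

\begin{proof}
The hypotheses of Theorem~\ref{thm:scalar} hold with $V=I$ and $AY_{\ell m}=(1-\beta_\ell)Y_{\ell m}$. Let $\varphi$ be the standard normal density. The kernel of order $p$ of $G_y$ is a multiple of $\int_{\mathbb S^2}q_x^{\otimes p}\dd x$, where $q_x=\sum_{\ell,m}C_\ell^{1/2}Y_{\ell m}(x)Y_{\ell m}$; see \cite[Lemma~7.1]{DRZ}. By orthonormality, $g_1$ is a multiple of $Y_{00}$, and
\[
g_2=\tfrac12y\varphi(y)\sum_{\ell,m}C_\ell\,Y_{\ell m}\otimes Y_{\ell m}.
\]
The first chaos has exponent $1-\beta_0/2$, and the second has exponents $1-\beta_\ell$. For $p\ge3$ we have $\beta(\ba)\ge3\beta_*$. Hence $d=1-\beta_*>1/2$. Lemma~\ref{lem:var}(iv) gives
\[
\sigma_n^2\ge c\sum_\ell(2\ell+1)C_\ell^2n^{2-2\beta_\ell},
\]
and so $n^{d'}=o(\sigma_n)$ for all $d'<d$. This proves \eqref{eq:crit} for $p\ge3$. For $p=2$, the norm in \eqref{eq:crit} is a constant times $\sup_\ell C_\ell n^{1-\beta_\ell}$. For fixed $N$, the terms with $\ell\le N$ are $o(\sigma_n)$, because $\beta_\ell>\beta_*$. The terms with $\ell>N$ are at most $C(2N+1)^{-1/2}\sigma_n$, by the last display. Letting $N\to\infty$ proves \eqref{eq:crit}, and Theorem~\ref{thm:scalar} applies.
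\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AW} Adamczak, R., and Wolff, P. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} 162 (2015), 531--586.

\bibitem{Arc} Arcones, M. A. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22 (1994), 2242--2274.

\bibitem{BT} Bai, S., and Taqqu, M. S. Multivariate limit theorems in the context of long-range dependence. \emph{J. Time Series Anal.} 34 (2013), 717--743.

\bibitem{BH} Ben Hariz, S. A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793, 2026.

\bibitem{Bil} Billingsley, P. \emph{Convergence of Probability Measures}, second ed. Wiley, 1999.

\bibitem{BM} Breuer, P., and Major, P. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983), 425--441.

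\bibitem{DM} Dobrushin, R. L., and Major, P. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.

\bibitem{DRZ} D\"uker, M.-C., Ruiz-Medina, M. D., and Zoubouloglou, P. A Dobrushin--Major--Taqqu theorem for Hilbert space-valued random variables. arXiv:2611.06011, 2026.

\bibitem{DZ} D\"uker, M.-C., and Zoubouloglou, P. Breuer--Major theorems for Hilbert space-valued random variables. arXiv:2405.11452v3, 2026.

\bibitem{DR} Durand, A., and Roueff, F. Hilbert space-valued fractionally integrated autoregressive moving average processes with long memory operators. \emph{J. Statist. Plann. Inference} 231 (2024), 106146.

\bibitem{Maj} Major, P. Non-central limit theorem for non-linear functionals of vector valued Gaussian stationary random fields. \emph{Stochastic Process. Appl.} 200 (2026), 105005.

\bibitem{MPZ} Mansanarez, P., Poly, G., and Zheng, G. Breuer--Major--Donsker invariance principle. arXiv:2607.11469, 2026.

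\bibitem{MRV} Marinucci, D., Rossi, M., and Vidotto, A. Non-universal fluctuations of the empirical measure for isotropic stationary fields on $\mathbb S^2\times\mathbb R$. \emph{Ann. Appl. Probab.} 31 (2021), 2311--2349.

\bibitem{MZ} Milesis, D., and Zheng, G. $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404, 2026.

\bibitem{NN} Nourdin, I., and Nualart, D. The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176 (2020), 203--218.

\bibitem{Nua} Nualart, D. \emph{The Malliavin Calculus and Related Topics}, second ed. Springer, 2006.

\bibitem{NuP} Nualart, D., and Peccati, G. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{Oss} Ossiander, M. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15 (1987), 897--919.

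\bibitem{PT} Peccati, G., and Tudor, C. A. Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}, Springer, 2005, 247--262.

\bibitem{SdN} S\'anchez de Naranjo, M. V. Non-central limit theorems for non-linear functionals of $k$ Gaussian fields. \emph{J. Multivariate Anal.} 44 (1993), 227--255.

\bibitem{Taq} Taqqu, M. S. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 53--83.

\end{thebibliography}

\end{document}
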